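\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\mQ}{\mathsf{Q}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Limits of the $O(n)$ loop model on quadrangulations for $n>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the phase diagram of the rigid $O(n)$ loop model on planar quadrangulations for every $n>2$. The scaling limit is the Brownian tree below an explicit threshold for the weight of empty faces, and the $3/2$-stable tree at the threshold. Above it, the model has the counting exponent of pure gravity.

\medskip
\textbf{MSC classes:} 60C05, 05C80, 82B41.
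\end{abstract}

\section{Introduction}

A \emph{quadrangulation with perimeter $2k$} is a rooted planar map whose root face has degree $2k$ and whose other faces, called \emph{inner}, have degree $4$. The boundary need not be simple. A \emph{rigid loop} is a cycle of the dual map that avoids the root face and crosses each face it visits through opposite sides. A \emph{configuration} is a quadrangulation together with a set of disjoint rigid loops. Inner faces that no loop visits are \emph{empty}. Given $n,g>0$, the rigid $O(n)$ model of Borot, Bouttier and Guitter~\cite{BBG} assigns to a configuration the weight
\[
 n^{\#\text{loops}}\; g^{\#\text{empty faces}}.
\]
Let $z_N$ be the total weight of configurations with perimeter $2$ and $N$ vertices, and let $\mQ_N$ be one of them, drawn with probability proportional to its weight. They all have $N-2$ inner faces, so nothing is lost by giving weight $1$ to the visited faces.

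The model has been studied in detail for $n\le2$, where it has critical points with macroscopic loops. See \cite{BBG,BuddPeeling} for the phase diagram, \cite{CCM} for the lengths of nested loops and \cite{ADH} for the volume.

A different picture is expected for $n>2$. Working with the analogous model on triangulations, Eynard and Kristjansen~\cite{EK} and Durhuus and Kristjansen~\cite{DK} predicted that loops stay short and that the surface can degenerate into a \emph{branched polymer}. Their analysis gives the susceptibility exponent $1/2$ in that phase, and the exponent $1/3$ at its transition to pure gravity, where the exponent is $-1/2$.

The closest rigorous results concern critical Fortuin--Kasteleyn maps with $q>4$, which correspond to fully packed loops of weight $\sqrt q$ on triangulations. Following work of Sheffield~\cite{Sheffield} and Feng~\cite{Feng}, their convergence to the Brownian tree was recently obtained in~\cite{OpenAI}. That model has no empty faces, and so it does not exhibit the transition. A transition with the predicted exponents is known when maps are weighted directly by their number of blocks~\cite{FS}; see also~\cite{Stufler}. To our knowledge, the prediction has remained unproved for loop models with empty faces.

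In this paper we prove it for the rigid model and all $n>2$, and we identify the metric limits in the branched polymer phase and at the transition. To locate the transition, put $c_j=\binom{2j}{j}$ and consider the matrix
\begin{equation}\label{eq:M}
 M(R)=\left(\frac n2\,\frac{\sqrt{jk}\,c_jc_k\,R^{j+k}}{j+k}\right)_{j,k\ge1},\qquad 0<R<1/4.
\end{equation}
We will see that for $n>2$ there is a unique $R_*\in(0,1/4)$ at which $M(R_*)$ has norm $1$ on $\ell^2$. With $(w_j)_{j\ge1}$ denoting a positive eigenvector of $M(R_*)$ for the eigenvalue $1$, set
\[
 g_*=g_*(n)=\frac{w_1}{2\sqrt2\,w_2}\in(0,\infty).
\]

Our first result describes the global shape. We write $\mathscr T_\alpha$ for the $\alpha$-stable tree, so that $\mathscr T_2$ is the Brownian tree.

\begin{theorem}\label{te:scaling}
Let $n>2$ and $0<g\le g_*$. Put $\alpha=2$ if $g<g_*$, and $\alpha=3/2$ if $g=g_*$. Then, for some $\kappa=\kappa(n,g)>0$,
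\[
 \left(\mQ_N,\ \kappa N^{-(1-1/\alpha)}d_{\mQ_N},\ \mu_{\mQ_N}\right)\stackrel{d}{\longrightarrow}\mathscr T_\alpha
\]
with respect to the Gromov--Hausdorff--Prokhorov topology.
\end{theorem}

The metric $d_{\mQ_N}$ is the graph distance of the quadrangulation, and $\mu_{\mQ_N}$ is uniform on its vertices. Distances thus have order $N^{1/2}$ below the threshold and $N^{1/3}$ at it. The second result gives the three predicted exponents.

\begin{theorem}\label{te:count}
For $n>2$ and $g>0$ there are $C,t_c>0$ such that
\[
 z_N\sim C\,t_c^{-N}N^{\gamma-2},\qquad
 \gamma=\begin{cases}1/2,& g<g_*,\\ 1/3,& g=g_*,\\ -1/2,& g>g_*.\end{cases}
\]
\end{theorem}

The third result shows that loops have at most logarithmic length in every phase, and that both scalings of Theorem~\ref{te:scaling} fail above the threshold.

\begin{theorem}\label{te:tail}
For $n>2$ and $g>0$ there are $C,c>0$ such that for all $N\ge2$ and $x>0$
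\[
 \PP(\mQ_N\text{ has a loop of length at least }x)\le CN^{7/2}e^{-cx}.
\]
If $g>g_*$ and $\varepsilon>0$, then with high probability $\mQ_N$ has diameter at most $N^{1/4+\varepsilon}$.
\end{theorem}

We expect the Brownian sphere as the limit for $g>g_*$, but we do not prove this. Nor do we treat loops that are not rigid.

The proof of Theorem~\ref{te:scaling} follows the method of Castellv\'i and Stufler~\cite{CS} for chordal graphs of bounded tree-width. They cut the graph along separating cliques to expose a conditioned branching process. They then compare graph distance with tree height through an additive process along a size-biased spine, with deviations rare enough to survive the conditioning. Our separating cliques are the pairs of vertices on either side of a loop of length two. Cutting along such minimal necks also underlies~\cite{DK}.

Two further ingredients are needed. First, we have to show that this branching process is critical, even when $n$ is close to $2$ and no perturbative argument is available. This comes from the exact analysis in Section~\ref{sec:gf}, where the value $2$ enters through the norm of the Hilbert matrix. Second, the pieces do not have exponential moments when $g=g_*$. We replace this property by a bound on their diameters.

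\subsection*{Notation}

From now on $n>2$ and $g>0$ are fixed. The letters $C,c$ stand for positive constants that may depend on $n$, $g$ and $\varepsilon$, and may change between occurrences. Limits are taken as $N\to\infty$ unless we say otherwise. We write $o_p(a_N)$ for a random variable whose ratio to $a_N$ vanishes in probability.

\section{Background}

\subsection{Boltzmann maps}\label{sec:maps}

The following facts are consequences of the Bouttier--Di Francesco--Guitter bijection \cite{BDG,MM}. Let $t>0$ and $q_1,q_2,\ldots\ge0$. Let $F_k$ be the total weight of rooted bipartite maps with root face of degree $2k$, where each vertex has weight $t$ and each inner face of degree $2j$ has weight $q_j$. Put
\[
 \varphi(r)=r-\frac12\sum_{j\ge1}c_jq_jr^j .
\]
The smallest non-negative solution $R$ of $\varphi(R)=t$ is given by a power series in $t,q_1,q_2,\ldots$ with non-negative coefficients, and $\partial_tF_k=c_kR^k$. If $R$ is finite, then $\varphi'\ge0$ on $[0,R]$ and
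\begin{equation}\label{eq:F}
 F_k=c_k\int_0^Rr^k\varphi'(r)\,dr\le t\,c_kR^k,\qquad
 \frac{\partial F_k}{\partial q_l}=\frac{k\,c_kc_lR^{k+l}}{2(k+l)}.
\end{equation}
For the second formula, write $F_k=c_k\big(tR^k-k\int_0^Rr^{k-1}\varphi(r)\,dr\big)$ and note that this expression is stationary in $R$.

Let $\PP_k$ be the law proportional to these weights. Let $\PP_k^\bullet$ be the corresponding law for maps with a marked vertex, whose total weight is $t\,c_kR^k$. Under $\PP_k^\bullet$ the unmarked vertices form a labelled forest of $k$ independent Bienaym\'e--Galton--Watson trees with these properties.
\begin{itemize}
\item The offspring law does not depend on $k$ and has mean at most $1$. It has exponential moments if the series $\varphi$ converges at some point beyond $R$.
\item Given the unlabelled structure, the label increments along an ancestral line are independent and centred. Each is bounded in absolute value by the number of children of the parent. The labels of the roots differ by at most $k$.
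\item The distance from a vertex to the marked vertex is its label, minus the minimal label, plus one.
\end{itemize}

\subsection{Global convergence}\label{sec:duq}

Consider a critical offspring law with span $1$. Suppose that it has finite positive variance, in which case we put $\alpha=2$, or that its tail is asymptotic to $cx^{-\alpha}$ with $1<\alpha<2$. Condition the associated tree to have $\ell$ nodes. By Duquesne's theorem~\cite{Duq}, its \L ukasiewicz path divided by $\ell^{1/\alpha}$ and its contour function divided by $\ell^{1-1/\alpha}$ converge jointly, with time rescaled to $[0,1]$. Up to constant factors, the limits are the normalised $\alpha$-stable excursion and its height function. Both are almost surely positive at any fixed time in $(0,1)$. The height function is continuous and codes the measured tree $\mathscr T_\alpha$. Uniform convergence of coding functions implies Gromov--Hausdorff--Prokhorov convergence of the coded trees.

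\section{Proof of the enumerative result}\label{sec:gf}

\subsection{The gasket decomposition}

Let $W_k(t)$ be the weighted generating function of configurations with perimeter $2k$, with $t$ marking vertices. Thus $z_N=[t^N]W_1(t)$.

The faces visited by a loop of length $2l$ form a \emph{ring}, whose inner and outer contours both have length $2l$. The $2l$ edges crossed by the loop match the corners of the two contours. Removing every outermost ring, together with its interior, leaves a bipartite map called the \emph{gasket}. The interior of each removed ring is an arbitrary configuration. This gives the equations of~\cite{BBG},
\begin{equation}\label{eq:gasket}
 W_k(t)=F_k(t;q),\qquad q_j=g\mathbf 1_{j=2}+nW_j(t).
\end{equation}
Let $R(t)$ be the quantity $R$ of Section~\ref{sec:maps} for these weights. It is a power series $t+3gt^2+\cdots$ with non-negative coefficients.

A configuration with $N$ vertices has at most $2N$ edges, and $N>k$. Hence $W_k(t)\le\sum_{N>k}(Ct)^N$. Moreover $2R(t)=\partial_tF_1\le W_1'(t)$ coefficientwise. So all these series converge for small $t$.

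\subsection{An integral equation}

As in \cite{BBG,EK}, the equations become linear once $R$ is regarded as known. Set
\[
 a_j=\frac n2\,jc_j^2,\qquad A(z)=\sum_{j\ge1}a_jz^j,\qquad A_R(r)=A(Rr).
\]
The series $A$ has radius of convergence $1/16$. For $0<R<1/4$ define
\[
 \ip uv=\int_0^Ru(s)v(s)\frac{ds}s,\qquad (Ku)(r)=\int_0^RA(rs)u(s)\frac{ds}{s}.
\]
The operator $K=K_R$ is compact on $C[0,R]$ and symmetric for this pairing, and its values are $O(r)$ near $0$. On $L^2(ds/s)$ we have $K=EE^*$, where $E$ sends the $j$th basis vector of $\ell^2$ to $\sqrt{a_j}\,r^j$. Since $E^*E=M(R)$, the non-zero eigenvalues of $K$ are those of $M(R)$, and they are positive. (A closely related operator is diagonalised in~\cite{BuddWinding}.)

In particular $I+K$ is invertible. For $j\ge0$ and $k\ge1$ we may therefore put
\[
 u_j=(I+K)^{-1}r^j,\qquad f_j(R)=u_j(R),\qquad P_{jk}(R)=\ip{r^j}{u_k}=\ip{u_j}{r^k}.
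\]
The equation $u_j=r^j-Ku_j$ shows that $u_j$ is analytic in $r$ near $[0,R]$. The substitution $r=R\sigma$ turns $K_R$ into an operator on $C[0,1]$ with kernel $A(R^2\sigma\sigma')/\sigma'$, which is holomorphic in $R$. Thus $f_j$ and $P_{jk}$ are holomorphic near $[0,1/4)$. We have $f_j(R)\sim R^j$ and $P_{jk}(R)\to0$ as $R\to0$.

\begin{lemma}\label{le:norm}
There is a unique $R_*\in(0,1/4)$ with $\|M(R_*)\|=1$. Deleting the first row and column of $M(R_*)$ leaves a matrix of norm less than $1$.
\end{lemma}

\begin{proof}
The matrix $M(R)$ is Hilbert--Schmidt with positive entries. Its norm is continuous and strictly increasing in $R$, and tends to $0$ with $R$. We have $\sqrt j\,c_j4^{-j}\to\pi^{-1/2}$, and the Hilbert matrix $(1/(j+k))_{j,k\ge J}$ has norm $\pi$ for every $J\ge1$. By monotone convergence,
\[
 \lim_{R\uparrow1/4}\|M(R)\|\ge\frac n2\cdot\frac1\pi\cdot\pi>1.
\]
This gives $R_*$. By the Perron--Frobenius theorem the eigenvalue $1$ of $M(R_*)$ is simple, with a strictly positive eigenvector. The submatrix is compact, so if it had norm $1$ we would obtain such an eigenvector with first coordinate zero.
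\end{proof}

For complex $R$ with $|R|<R_*$, the rescaled kernel is dominated by the one for $|R|$. Its spectral radius is thus less than $1$, and $f_j$ and $P_{jk}$ are also holomorphic in this disc.

The next lemma is a form of the classical Marchenko computation from inverse scattering~\cite{Marchenko}. Write $\theta=r\,\partial_r$, and let primes denote derivatives in $R$.

\begin{lemma}\label{le:identities}
For $j\ge0$ and $k\ge1$,
\begin{align}
 R\,P_{jk}'&=f_jf_k,\label{eq:P}\\
 R\,(f_jf_k'-f_kf_j')&=(k^2-j^2)P_{jk},\label{eq:wronski}\\
 (I-K)\theta u_0&=-f_0A_R.\label{eq:eigen}
\end{align}
\end{lemma}

\begin{proof}
Put $v=(I+K)^{-1}A_R$. Differentiating $(I+K)u_j=r^j$ in $R$ gives $R\,\partial_Ru_j=-f_jv$. Also
\[
 \ip{r^j}{v}=\ip{u_j}{A_R}=(Ku_j)(R)=R^j-f_j.
\]
Hence $RP_{jk}'=R^jf_k-f_k(R^j-f_j)$, which is \eqref{eq:P}. In the same way,
\begin{equation}\label{eq:fprime}
 Rf_j'=(\theta u_j)(R)-f_j\,v(R).
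\end{equation}

The kernel $A(rs)$ depends only on the product $rs$, and $A(0)=0$. Integration by parts therefore gives
\[
 \theta Ku=u(R)A_R-K\theta u .
\]
Applying $\theta$ to $(I+K)u_0=1$ now yields \eqref{eq:eigen}. Applying it twice to $(I+K)u_j=r^j$ yields
\[
 (I+K)\theta^2u_j=j^2r^j-f_j\,\theta A_R+(\theta u_j)(R)\,A_R .
\]
Pair this identity with $u_k$. After two integrations by parts, the left side becomes
\[
 \ip{\theta^2u_j}{r^k}=R^k(\theta u_j)(R)-kR^kf_j+k^2P_{jk}.
\]
On the right side we use $\ip{A_R}{u_k}=R^k-f_k$ and $\ip{\theta A_R}{u_k}=kR^k-(\theta u_k)(R)$. The result is
\[
 (k^2-j^2)P_{jk}=f_j\,(\theta u_k)(R)-f_k\,(\theta u_j)(R),
\]
and \eqref{eq:wronski} follows from \eqref{eq:fprime}.
\end{proof}

\begin{lemma}\label{le:signs}
\begin{enumerate}
\item The function $f_0$ has no zero in the complex disc $|R|<R_*$, and it has a simple zero at $R_*$.
\item For $k\ge1$ we have $f_k>0$ on $(0,R_*]$.
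\item We have $(f_1/f_0)'>0$ on $(0,R_*)$ and $(f_2/f_1)'>0$ on $(0,R_*]$.
\item We have $g_*=f_1(R_*)/(6f_2(R_*))$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the rescaled variable, \eqref{eq:eigen} extends to the disc by analytic continuation. Suppose that $f_0(R)=0$. As $u_0(0)=1$, the function $\theta u_0$ is not zero, so it is an eigenfunction of $K$ with eigenvalue $1$. This is impossible for $|R|<R_*$.

At $R=R_*$, the function $\omega(r)=\sum_j\sqrt{a_j}\,w_jr^j$ is positive on $(0,R_*]$ and satisfies $K\omega=\omega$. Pairing \eqref{eq:eigen} with $\omega$ gives $0=-f_0(R_*)\omega(R_*)$. Thus $f_0(R_*)=0$.

Suppose that $f_k$ has a first zero $R_1\in(0,R_*]$. Then $P_{0k}(R_1)>0$ by \eqref{eq:P}, and \eqref{eq:wronski} gives $f_0(R_1)f_k'(R_1)>0$. This contradicts $f_0(R_1)\ge0$ and $f_k'(R_1)\le0$, proving the second claim. It follows that all $P_{jk}$ are positive on $(0,R_*]$. Now \eqref{eq:wronski} gives the third claim, as well as
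\[
 -R_*f_0'(R_*)f_k(R_*)=k^2P_{0k}(R_*)>0.
\]
So the zero of $f_0$ is simple.

Finally, at $R_*$ the function $\theta u_0$ is a multiple of $\omega$. Integration by parts gives $P_{0k}=-k^{-1}\ip{r^k}{\theta u_0}$, and $\ip{r^k}{\omega}=w_k/\sqrt{a_k}$. By the last display, $f_k(R_*)$ is proportional to $kw_k/\sqrt{a_k}$, and hence to $\sqrt k\,w_k/c_k$. The fourth claim follows from $c_1=2$ and $c_2=6$.
\end{proof}

\subsection{Singularity analysis}

Define
\[
 \chi=f_1-6gf_2,\qquad T=P_{01}-6gP_{02},\qquad \mathcal W_k=c_k(P_{k1}-6gP_{k2}).
\]
By \eqref{eq:P},
\begin{equation}\label{eq:T}
 R\,T'=f_0\chi,\qquad R\,\mathcal W_k'=c_kf_k\chi .
\end{equation}
Let $R_c$ be the smallest positive zero of $f_0\chi$, and put $t_c=T(R_c)$. Since $f_2/f_1\to0$ as $R\to0$, Lemma~\ref{le:signs} leaves three cases.
\begin{itemize}
\item If $g<g_*$, then $R_c=R_*$ and $\chi(R_c)>0$.
\item If $g=g_*$, then $R_c=R_*$ is a simple zero of both $f_0$ and $\chi$.
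\item If $g>g_*$, then $R_c<R_*$ is a simple zero of $\chi$, and $f_0(R_c)>0$.
\end{itemize}

\begin{proposition}\label{pro:param}
The series $R(t)$ and $W_k(t)$ converge for $|t|\le t_c$, where they satisfy $T(R(t))=t$ and $W_k(t)=\mathcal W_k(R(t))$. Moreover $R(t_c)=R_c$.
\end{proposition}

\begin{proof}
Take $t>0$ small. Let $\varphi$ be defined by the weights in \eqref{eq:gasket}, and put $R=R(t)$ and $\psi(r)=r\varphi'(r)$. Then $t=\ip1\psi$, and $W_j=c_j\ip{r^j}\psi$ by \eqref{eq:F}. Consequently
\begin{equation}\label{eq:psi}
 \psi(r)=r-6gr^2-\frac n2\sum_{j\ge1}jc_jW_jr^j=r-6gr^2-(K\psi)(r).
\end{equation}
Hence $\psi=u_1-6gu_2$, which proves the identities for small $t$.

By \eqref{eq:T}, the function $T$ maps $(0,R_c)$ increasingly onto $(0,t_c)$ and has an analytic inverse. The series $R(t)$ and $W_k(t)$ have non-negative coefficients, so by Pringsheim's theorem they converge for $|t|<t_c$. There $|R(t)|<R_c$, and the identities persist by analytic continuation. Monotone convergence gives convergence at $t_c$, and continuity gives the identities on the closed disc.
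\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:count}]
Let $|t|=t_c$ and $t\ne t_c$, and write $R=R(t)$. The first two coefficients of $R(t)$ are positive, so $|R|<R_c$. Lemma~\ref{le:signs} gives $f_0(R)\ne0$. Evaluating \eqref{eq:psi} at $r=R$ and continuing in $t$, we get
\[
 \frac{\chi(R)}R=1-\Big(6gR+\frac n2\sum_{j\ge1}jc_jW_j(t)R^{j-1}\Big).
\]
The modulus of the bracket is strictly smaller than its value at $t_c$, which is $1-\chi(R_c)/R_c\le1$. So $T'(R)\ne0$, and $R(t)$ continues analytically across this point.

At $R_c$ the function $T'$ has a simple zero if $g\ne g_*$, and a double zero if $g=g_*$. Put $\delta=1-t/t_c$. In a slit neighbourhood of $t_c$, the difference $R_c-R(t)$ is therefore a convergent power series in $\delta^{1/2}$ or $\delta^{1/3}$ respectively, with positive linear coefficient. By \eqref{eq:T},
\[
 W_1'(t)=2\,(f_1/f_0)(R(t)).
\]
For $g\le g_*$ the function $f_1/f_0$ has a simple pole at $R_c$. For $g>g_*$ it is analytic there with positive derivative. In the three cases $g<g_*$, $g=g_*$ and $g>g_*$ we thus obtain
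\[
 W_1'(t)\sim c\,\delta^{-1/2},\qquad W_1'(t)\sim c\,\delta^{-1/3},\qquad W_1'(t)=C-c\,\delta^{1/2}+O(\delta).
\]
By the transfer theorem \cite[Ch.~VI]{FlaSed}, $Nz_Nt_c^N$ is asymptotic to a positive constant times $N^{-1/2}$, $N^{-2/3}$ and $N^{-3/2}$ respectively.
\end{proof}

\section{Sampling Procedures}

In the remaining sections we set $t=t_c$ and $R=R_c$, and $W_k$, $q_k$ and $M$ denote the values at this point. By \eqref{eq:F} and Lemma~\ref{le:norm},
\begin{equation}\label{eq:bounds}
 4R<1,\qquad W_k\le t\,c_kR^k\le t(4R)^k,\qquad \|M\|\le1 .
\end{equation}

\subsection{Boltzmann sampling by gaskets}

Let $\mQ$ be a configuration of perimeter $2$ drawn with probability proportional to its weight times $t^{\#\text{vertices}}$, and write $|\mQ|$ for its number of vertices. Then $\mQ_N$ is $\mQ$ conditioned on $|\mQ|=N$. By Theorem~\ref{te:count},
\begin{equation}\label{eq:cond}
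 \PP(|\mQ|=N)\sim cN^{\gamma-2}.
\end{equation}

According to \eqref{eq:gasket}, we can generate $\mQ$ recursively, starting with $k=1$. Draw a gasket from $\PP_k$. Independently for each inner face, of degree $2l$ say, with probability $nW_l/q_l$ insert a ring and fill it by an independent run of the procedure with $k=l$. The other inner faces remain as empty quadrangles.

The gaskets form a multi-type branching process, as in~\cite{CCM}. The \emph{type} of a gasket is half its perimeter, and its \emph{depth} is the number of loops around it. Every vertex of $\mQ$ lies in exactly one gasket. Put $\beta_k=W_k/\sqrt k$. By \eqref{eq:F}, the mean number of children of type $l$ of a gasket of type $k$ is
\[
 \frac{nW_l}{W_k}\frac{\partial F_k}{\partial q_l}=M_{kl}\frac{\beta_l}{\beta_k}.
\]
Hence
\begin{equation}\label{eq:mean}
 \ex[\#\text{gaskets of type $l$ and depth $d$}]=(M^d)_{1l}\,\frac{\beta_l}{\beta_1}.
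\end{equation}

\subsection{Blow-up of a tree of blocks}\label{sec:blowup}

Take a configuration of perimeter $2$ and consider the loops of length two that are not surrounded by another such loop. Remove their rings and interiors, leaving a face of degree two, or \emph{digon}, in place of each. We call the result a \emph{block}. Longer loops remain in it. Write $\xi(B)$, $\zeta(B)$ and $\Delta(B)$ for the number of digons, the number of vertices and the diameter of a block $B$. We fix an order on the digons of each block.

A block is bipartite, so the two vertices of a digon have distances from the root vertex that differ by one. Call the nearer one $x$ and the other one $y$. The ring joins them by two edges $xx'$ and $yy'$ to the boundary vertices $x',y'$ of the interior configuration. \emph{We root the interior at $x'$.} With this convention, a configuration corresponds bijectively to a block together with one configuration of perimeter $2$ for each digon.

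Let $\mB$ be the block of $\mQ$ that contains the root. Given $\mB$, the interiors are independent copies of $\mQ$. Iterating, we represent $\mQ$ by an almost surely finite Bienaym\'e--Galton--Watson tree $\mT$. Its nodes $u$ are decorated by independent copies $B_u$ of $\mB$, and $u$ has $\xi(B_u)$ children. The blocks partition the vertices of $\mQ$. So $\mQ_N$ corresponds to the decorated tree $\mT_N$ obtained by conditioning on $\sum_u\zeta(B_u)=N$.

We abbreviate $\xi(\mB),\zeta(\mB),\Delta(\mB)$ to $\xi,\zeta,\Delta$. Blocks made of parallel edges show that $\xi$ takes every non-negative integer value with positive probability.

\subsection{Structural analysis}

The diameter estimate below is in the spirit of~\cite{CFGN}.

\begin{proposition}\label{pro:blocks}
We have $\ex[\zeta]<\infty$. For each $\varepsilon>0$ and all $m\ge1$,
\[
 \PP(\zeta\le m,\ \Delta>m^{1/4+\varepsilon})\le Ce^{-m^c}.
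\]
If $g>g_*$, the same bound holds with the size and diameter of $\mQ$ in place of $\zeta$ and $\Delta$.
\end{proposition}

\begin{proof}
The gaskets in $\mB$ are the root gasket and those reached from it through types at least $2$. By Lemma~\ref{le:norm}, the restriction of $M$ to these types has norm $\vartheta<1$. Arguing as for \eqref{eq:mean}, we find for any $h:\mathbb N\to[0,\infty)$
\begin{equation}\label{eq:sub}
 \ex\sum_{\substack{\text{gaskets of }\mB\\ \text{at depth }d}}h(\text{type})\le C\vartheta^d\,\big\|(\beta_lh(l))_{l\ge1}\big\|_{\ell^2}.
\end{equation}
A gasket of type $l$ has on average $h(l)=t\,c_lR^l/W_l$ vertices. The norm in \eqref{eq:sub} is then finite by \eqref{eq:bounds}, and summing over $d$ gives $\ex[\zeta]<\infty$. Taking $h=1$ shows that $\mB$ has a gasket of depth at least $d$ with probability at most $C\vartheta^d$. If $g>g_*$, then $\|M\|<1$, and the same holds for all of $\mQ$.

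Let $\eta=\varepsilon/5$. Call a gasket \emph{bad} if it has at most $m$ vertices and diameter greater than $m^{1/4+3\eta}$. We may assume that $m$ is large. We claim that
\begin{equation}\label{eq:bad}
 \PP_k^\bullet(\text{bad})\le Ce^{-m^c}\qquad\text{for }k\le m^\eta .
\end{equation}
By \eqref{eq:bounds}, the series $\varphi$ converges on $[0,1/(16R))$, an interval that contains $R$. So the offspring law of the forest in Section~\ref{sec:maps} has exponential moments. If the forest has at most $m$ vertices, then outside an event of probability $Ce^{-m^c}$ no vertex has more than $m^\eta$ children and the height is at most $m^{1/2+\eta}$.

The bound on the height follows from a first moment estimate if the offspring law is subcritical. If it is critical, we use \cite{ADJ}: a critical tree with finite variance conditioned to have $m'$ vertices has height at least $x$ with probability at most $Ce^{-cx^2/m'}$.

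Given such a forest, Hoeffding's inequality shows that each label is within $m^{1/4+2\eta}$ of the label of its root, except with probability $2\exp(-m^\eta/2)$. A union bound over the vertices proves \eqref{eq:bad}.

Every map has a vertex, so $W_k\PP_k(\text{bad})\le t\,c_kR^k\,\PP_k^\bullet(\text{bad})$. Since $(M^d)_{1k}\le1$, it follows from \eqref{eq:mean} and \eqref{eq:bad} that the expected number of bad gaskets of depth at most $m^\eta$ is bounded by
\[
 Cm^\eta\sum_{k\ge1}(4R)^k\,\PP_k^\bullet(\text{bad})\le Ce^{-m^c}.
\]

Each gasket other than the root gasket is joined to its parent by an edge. Suppose that all gaskets of $\mB$ have depth at most $m^\eta$ and diameter at most $m^{1/4+3\eta}$. Then
\[
 \Delta\le2(m^\eta+1)(m^{1/4+3\eta}+1)\le m^{1/4+\varepsilon}.
\]
This proves the bound for $\mB$. For $g>g_*$ the same argument applies to $\mQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:tail}]
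Loops of length $2l$ correspond to gaskets of type $l$ and positive depth. In a configuration with $N$ vertices all depths are less than $N$. By \eqref{eq:bounds} and \eqref{eq:mean},
\[
 \PP(|\mQ|=N,\text{ some loop has length at least }x)\le CN\sum_{l\ge x/2}(4R)^l.
\]
Dividing by \eqref{eq:cond} proves the first claim. The second follows from Proposition~\ref{pro:blocks} with $m=N$, again after dividing by \eqref{eq:cond}.
\end{proof}

\section{Proof of the scaling limit}

We now assume that $g\le g_*$, and take $\alpha$ as in Theorem~\ref{te:scaling}. Then $\gamma-2=-1-1/\alpha$. Put
\[
 \lambda=\ex[\zeta],\qquad L=N^{1-1/\alpha}\ge N^{1/3}.
\]

\subsection{Scaling limit of the tree of blocks}

Let $(\xi_i,\zeta_i)_{i\ge1}$ be independent copies of $(\xi,\zeta)$, and set
\[
 S_m=\sum_{i\le m}(\xi_i-1),\qquad V_m=\sum_{i\le m}\zeta_i,\qquad \tau_j=\inf\{m:S_m=-j\}.
\]
Exploring $\mT$ in depth-first order identifies $\tau_1$ with its number of nodes and $V_{\tau_1}$ with $|\mQ|$. The pair $(\tau_j,V_{\tau_j})$ is a sum of $j$ independent copies of $(\tau_1,V_{\tau_1})$.

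\begin{lemma}\label{le:offspring}
We have $\ex[\xi]=1$. If $\alpha=2$, then $\xi$ has finite variance. If $\alpha=3/2$, then $\PP(\xi>x)\sim cx^{-3/2}$. Moreover, with $\ell=\lfloor N/\lambda\rfloor$,
\begin{equation}\label{eq:ratio}
 \PP(V_{\tau_1}=N)/\PP(\tau_1=\ell)\to1/\lambda .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:cond}, $V_{\tau_j}/j^\alpha$ converges in law to a positive stable variable $Y$ of index $1/\alpha$. The strong law gives $V_{\tau_j}/\tau_j\to\lambda$, so $\tau_j/j^\alpha$ converges in law to $Y/\lambda$. The characterisation of domains of attraction \cite[Ch.~2]{IL} now implies
\begin{equation}\label{eq:tails}
 \PP(\tau_1>x)\sim\PP(V_{\tau_1}>\lambda x).
\end{equation}
Hence $y=\ex[e^{-s\tau_1}]$ satisfies $1-y\sim cs^{1/\alpha}$ as $s\downarrow0$. The branching property gives $\ex[y^\xi]=e^sy$, and therefore
\[
 \ex[y^\xi]-y\sim c(1-y)^\alpha\qquad\text{as }y\uparrow1.
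\]
This proves $\ex[\xi]=1$ and the statement on the variance. The statement on the tail follows from the Tauberian theorem \cite[Thm.~8.1.6]{BGT}.

The cycle lemma and the local limit theorem \cite[Thm.~4.2.1]{IL} give
\[
 \PP(\tau_1=\ell)=\ell^{-1}\PP(S_\ell=-1)\sim c\,\ell^{-1-1/\alpha}.
\]
The constant is related to the one in \eqref{eq:cond} through \eqref{eq:tails}, and this yields \eqref{eq:ratio}.
\end{proof}

Let $\nu_N$ be the probability measure on $\mT_N$ that gives mass $\zeta(B_u)/N$ to the node $u$. We change the conditioning by an absolute continuity argument, as in~\cite{Kor}.

\begin{proposition}\label{pro:tree}
For some $\kappa_0>0$, the space $(\mT_N,\kappa_0L^{-1}d_{\mT_N},\nu_N)$ converges in distribution to $\mathscr T_\alpha$. Furthermore, the height of $\mT_N$ divided by $L$ is tight.
\end{proposition}

\begin{proof}
Let $\ell=\lfloor N/\lambda\rfloor$. Fix $a\in(0,1)$ and put $m=\lfloor a\ell\rfloor$. We compare the laws of $(\xi_i,\zeta_i)_{i\le m}$ under the conditionings $V_{\tau_1}=N$ and $\tau_1=\ell$. On a sequence with $\tau_1>m$, $S_m=j-1$ and $V_m=v$, their likelihood ratio is
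\begin{equation}\label{eq:lr}
 \frac{\PP(V_{\tau_j}=N-v)}{\PP(\tau_j=\ell-m)}\cdot\frac{\PP(\tau_1=\ell)}{\PP(V_{\tau_1}=N)} .
\end{equation}
Let $p$ be the density of $Y$, which is continuous and positive on $(0,\infty)$. Both $\tau_1$ and $V_{\tau_1}$ have span $1$. By the local limit theorem, uniformly in $x$ as $j\to\infty$,
\[
 j^\alpha\PP(V_{\tau_j}=x)=p(x/j^\alpha)+o(1),\qquad
 j^\alpha\PP(\tau_j=x)=\lambda\,p(\lambda x/j^\alpha)+o(1).
\]
Together with \eqref{eq:ratio}, this shows that \eqref{eq:lr} tends to $1$ whenever $v=\lambda m+o(\ell)$ and $j/\ell^{1/\alpha}$ stays in a compact subset of $(0,\infty)$.

Both requirements are typical given $\tau_1=\ell$. For the second, this follows from Section~\ref{sec:duq}. For the first, the cycle lemma expresses the conditioned sequence as a cyclic shift of $(\xi_i,\zeta_i)_{i\le\ell}$ conditioned on $S_\ell=-1$. By the local limit theorem, each half of the latter sequence has bounded density with respect to its unconditioned law. The law of large numbers therefore gives
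\[
 \max_{i\le\ell}|V_i-\lambda i|=o_p(\ell).
\]
We conclude that the total variation distance between the two laws tends to zero.

Now condition on $V_{\tau_1}=N$. The first $m$ blocks contain $aN+o_p(N)$ vertices, so at most $(1-a)N+o_p(N)$ further blocks exist. Since $a$ is arbitrary,
\begin{equation}\label{eq:lln}
 \tau_1=\ell+o_p(N),\qquad \max_{i\le\tau_1}|V_i-\lambda i|=o_p(N).
\end{equation}
By Section~\ref{sec:duq} and the total variation estimate, the rescaled contour function of $\mT_N$ converges on every interval $[0,a']$ with $a'<1$. The law of the plane tree $\mT_N$ is invariant under reflection, so the same holds for the reversed contour function. The contour functions are hence tight on $[0,1]$, and they converge there.

It remains to compare the measures. The contour first visits the $i$th node at time $2(i-1)$ minus the height of that node. By \eqref{eq:lln}, we can thus couple a $\nu_N$-distributed node with a uniform contour time so that the two times differ by $o_p(N)$. By equicontinuity, the corresponding points of the tree are at distance $o_p(L)$. The claim follows.
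\end{proof}

\subsection{The size-biased spine}

Let $\rho_u$ be the root vertex of $B_u$, and let $\rho$ be the root vertex of $\mQ$. If a node $u$ has parent $u^-$, let $x,y$ be the vertices of the corresponding digon as in Section~\ref{sec:blowup}, and put
\[
 X(u)=1+d_{B_{u^-}}(\rho_{u^-},x).
\]

The pairs $x,y$ and $x',y'$ are both adjacent, and only the edges $xx'$ and $yy'$ join the interior configuration to the rest. It follows that every block, and every interior configuration, is isometrically embedded in $\mQ$. For any vertex $z$ of the interior configuration rooted at $x'=\rho_u$ we have
\[
 d_\mQ(\rho_{u^-},z)=\min\{X(u)+d_\mQ(x',z),\ X(u)+1+d_\mQ(y',z)\}=X(u)+d_\mQ(\rho_u,z).
\]
By induction, any descending path $u_0,\ldots,u_k$ in $\mT$ satisfies
\begin{equation}\label{eq:additive}
 d_\mQ(\rho_{u_0},\rho_{u_k})=X(u_1)+\cdots+X(u_k).
\end{equation}

Since $\ex[\xi]=1$, the formula
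\[
 \PP(\hat X\in\cdot)=\ex\sum_{u\text{ child of the root}}\mathbf 1_{X(u)\in\cdot}
\]
defines a random variable $\hat X\ge1$. Let $\hat X_1,\hat X_2,\ldots$ be independent copies of it. By the branching property, for every set $H\subset\mathbb N^k$,
\begin{equation}\label{eq:many}
 \ex\big[\#\{u_k\text{ at height }k:(X(u_i))_{1\le i\le k}\in H\}\big]=\PP\big((\hat X_i)_{1\le i\le k}\in H\big),
\end{equation}
where $u_0,\ldots,u_k$ is the ancestral line of $u_k$. With our choice of roots, the Markov additive process of~\cite{CS} has thus become a random walk.

\begin{lemma}\label{le:stretch}
The mean $\sigma=\ex[\hat X]$ is finite.
\end{lemma}

\begin{proof}
By Proposition~\ref{pro:blocks} and Markov's inequality,
\[
 \PP(\Delta>m^{1/4+\varepsilon})\le\lambda/m+Ce^{-m^c}.
\]
So $\Delta$ has moments of every order less than $4$. By Lemma~\ref{le:offspring}, $\xi$ has moments of every order less than $3/2$. H\"older's inequality with exponents $10/7$ and $10/3$ gives $\sigma\le\ex[\xi(1+\Delta)]<\infty$.
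\end{proof}

\subsection{Comparing the two metrics}

Put $b=N^{3/10}$, so that $L/b\ge N^{1/30}$. Write $|u|$ for the height of a node $u$.

\begin{lemma}\label{le:compare}
With high probability every block of $\mT_N$ has diameter at most $b-1$. Moreover,
\[
 \max_{u\in\mT_N}\big|\,d_{\mQ_N}(\rho,\rho_u)-\sigma|u|\,\big|=o_p(L).
\]
\end{lemma}

\begin{proof}
The tree $\mT_N$ has at most $N$ blocks, each with at most $N$ vertices. By Proposition~\ref{pro:blocks} and \eqref{eq:cond}, the first assertion fails with probability at most $CN^{8/3}e^{-N^c}$.

Fix $\delta,J>0$, and let $\sigma_N=\ex[\hat X\wedge b]$. The variable $\hat X\wedge b$ is bounded by $b$ and has variance at most $\sigma b$. For $k\le JL$, Bernstein's inequality gives
\[
 \PP\Big(\Big|\sum_{i\le k}(\hat X_i\wedge b)-k\sigma_N\Big|>\delta L\Big)\le2\exp(-c'L/b),
\]
with $c'>0$ depending on $\delta$ and $J$. By \eqref{eq:many} and \eqref{eq:cond}, the probability that such a deviation occurs along some ancestral line of $\mT_N$ of length at most $JL$ is at most
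\[
 CN^{5/3}\cdot JL\cdot\exp(-c'N^{1/30})\to0.
\]
When the first assertion holds, the truncation at $b$ has no effect, and \eqref{eq:additive} identifies the sums with distances. Also $\sigma_N\to\sigma$ by Lemma~\ref{le:stretch}. Finally, by Proposition~\ref{pro:tree}, the height of $\mT_N$ exceeds $JL$ with arbitrarily small probability if $J$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:scaling}]
Assume that all blocks have diameter less than $b$. Let $z\in B_u$ and $z'\in B_{u'}$ be vertices of $\mQ_N$, and let $o$ be the most recent common ancestor of $u$ and $u'$. Every path from $z$ to $z'$ meets $B_o$. Therefore
\[
 \big|d_{\mQ_N}(z,z')-d_{\mQ_N}(\rho_o,\rho_u)-d_{\mQ_N}(\rho_o,\rho_{u'})\big|\le4b .
\]
By \eqref{eq:additive} we have $d_{\mQ_N}(\rho_o,\rho_u)=d_{\mQ_N}(\rho,\rho_u)-d_{\mQ_N}(\rho,\rho_o)$, and likewise for $u'$. Lemma~\ref{le:compare} now gives, uniformly in $z$ and $z'$,
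\[
 d_{\mQ_N}(z,z')=\sigma\,(|u|+|u'|-2|o|)+o_p(L)=\sigma\,d_{\mT_N}(u,u')+o_p(L).
\]
The map that sends each vertex to its block is surjective and pushes $\mu_{\mQ_N}$ forward to $\nu_N$. Hence the Gromov--Hausdorff--Prokhorov distance between
\[
 (\mQ_N,L^{-1}d_{\mQ_N},\mu_{\mQ_N})\qquad\text{and}\qquad(\mT_N,\sigma L^{-1}d_{\mT_N},\nu_N)
\]
tends to zero in probability. Proposition~\ref{pro:tree} yields the theorem with $\kappa=\kappa_0/\sigma$.
\end{proof}

\end{document}
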